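# Curvature Invariants That Locate Stationary Black Hole Horizons without False Positives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghodrati and Gregoris located the horizon of the massive charged BTZ black hole by the zeros of curvature invariants adapted to that metric. We prove a corresponding result for analytic stationary black holes in every dimension $d\ge3$, with no field equations and no further symmetry. We assume the zeroth law, topological censorship, and a non-degeneracy condition at one point. We construct two universal sequences of curvature invariants, one continuous and one polynomial. On each compact part of the closed exterior, at sufficiently high order, the first vanishes exactly on the horizon and the second exactly on the horizon and the symmetry axes. In general the axes cannot be avoided by polynomial invariants, and the order cannot be bounded in advance. We also answer a question of Page and Shoom for analytic metrics: enough independent polynomial invariants exist when the surface gravity is a non-zero constant, and they can fail to exist otherwise. For the massive BTZ black hole, one derivative of the curvature suffices.

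## I. Introduction

Black holes model thermal states in holography, and their interiors are excised in numerical relativity. Both uses require the position of the horizon. Since the event horizon is defined through the whole future of the spacetime, one would like to find it from the curvature at a point.

Such a test was found for the Schwarzschild metric in [1] and for the Kerr metric in [2], and Cartan invariants were used in [3]. Three-dimensional solutions were studied in [4], and by means of invariants of hypersurfaces in [5]. For the charged BTZ black hole of massive gravity [6], Ghodrati and Gregoris [7] showed that $R_{abcd;e}R^{abcd;e}$ vanishes on the horizon and nowhere else. They also gave a Cartan invariant that works when the charge is non-zero. Recent results for Kerr and Kerr–Newman appear in [8, 9].

The general theorems give one implication only. Page and Shoom [10] proved that, in local cohomogeneity $n$, the wedge product of the gradients of $n$ invariants has zero norm on a stationary horizon. They observed that it also vanishes on axes, on mirror planes and on other hypersurfaces. They left open whether it can always be chosen not to vanish identically, and whether polynomial invariants can avoid the axes. McNutt and Schneider [11] built, from a given Killing algebra, a relative invariant that vanishes on invariant Killing horizons. Coley, McNutt and Shoom [12, 13] conjectured that a horizon is more algebraically special than every other region of the spacetime.

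Our main result is the converse implication: the exterior contains no false positives. In particular, it proves the conjecture of [12] for the stationary black holes considered here, as a comparison between the horizon and the whole exterior.

The paper is organized as follows. Section II defines the invariants, states the main theorem and studies their zeros locally. Section III gives the global argument. Section IV answers the existence question of [10], and Section V shows the limits of the method. Section VI treats (2+1) dimensions, and Section VII concludes.

## II. Locating the horizon with universal invariants

### A. Setting

Throughout, $(\mathcal M,g)$ is a connected, time-oriented, real-analytic spacetime of dimension $d\ge3$. Killing fields may be only locally defined. A *Killing horizon* is a null hypersurface whose normal is a Killing field $\xi$, which may vanish on a nowhere dense subset. Its surface gravity is defined by $\nabla g(\xi,\xi)=-2\kappa\xi$. An *SPI* is a polynomial in complete metric contractions of the Riemann tensor and its covariant derivatives.

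Write $T_k=(R,\nabla R,\dots,\nabla^kR)$. In an orthonormal frame, $T_k$ lies in a sum of tensor spaces $W_k$. The group $G=O(1,d-1)$ acts on $W_k$, and its Lie algebra $\mathfrak g$ has dimension $N=d(d-1)/2$.

Take a null frame $(\ell,\bar\ell,e_i)$ with $g(\ell,\bar\ell)=1$. The *weight* of a component is the number of entries $\ell$ minus the number of entries $\bar\ell$. The direction $\ell$ is *$k$-special* if all components of $T_k$ of positive weight vanish. This is the aligned type II condition, and it does not depend on the rest of the frame. The direction is *special* if it is $k$-special for all $k$.

Let $\mathcal N_k$ and $\mathcal N$ be the sets of points having such directions. We call the points of $\mathcal N$ special. The sphere of null directions is compact, so these sets are closed and $\mathcal N=\bigcap_k\mathcal N_k$.

We use three groups of standard results.

**(S1)** A pair $(v,A)\in T_p\mathcal M\oplus\mathfrak g$ is the value and covariant derivative at $p$ of a Killing field if and only if $\nabla_vT_k=A\cdot T_k$ for all $k$. Local Killing fields extend to the universal cover. These facts hold for analytic metrics of any signature [14].

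**(S2)** On a compact set, a family of analytic functions has the same common zeros as a finite subfamily. A non-isolated point of a real-analytic set is the endpoint of a non-constant analytic arc in that set [15].

**(S3)** If a real orbit $GT$ is closed, so is $G_{\mathbb C}T$. The real points of $G_{\mathbb C}T$ then form finitely many closed $G$-orbits, and the complex stabilizer is reductive. Invariant polynomials are finitely generated and separate closed complex orbits. An equivariant regular map from a closed complex orbit to a representation extends to an equivariant polynomial map. Equivariant polynomial maps between tensor spaces are linear combinations of contractions [16].

By (S1), the isotropy algebra at $p$ is
$$\mathfrak h_p=\{A\in\mathfrak g:\ A\cdot T_k(p)=0\text{ for all }k\}.$$
Put $h=\min_p\dim\mathfrak h_p$. The *axis set* $\mathcal A=\{p:\dim\mathfrak h_p>h\}$ is where the Killing fields span fewer directions than at a generic point. It is closed and nowhere dense. For the Kerr exterior, $h=0$ and $\mathcal A$ is the rotation axis.

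### B. The invariants and the main theorem

Fix a unit of length. For a future unit timelike vector $u$, let $E_k(u)$ be the sum of the squares of the components of $T_k$ in an orthonormal frame with time leg $u$. Using the invariant measure on the unit hyperboloid, define
$$\mathcal G_k=\Big(\int E_k(u)^{-(d-2)}\,du\Big)^{-1/(d-2)},\tag{1}$$
with $\mathcal G_k=0$ when the integral diverges. This is an average over all observers of the squared curvature that they measure.

For the polynomial invariant, take $A\in\mathfrak g$ and form $A\cdot\nabla^jR$ with $j\le k$. Multiply by at most $k$ factors chosen from $R,\dots,\nabla^kR$, contract all but two indices, and antisymmetrize. The finitely many ways of doing this give linear maps $\Gamma_\alpha:\mathfrak g\to\mathfrak g$. Put $\Gamma(t)=\sum_\alpha t_\alpha\Gamma_\alpha$, and let $s_j$ denote the $j$-th elementary symmetric function of the eigenvalues. Define
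$$s_{N-h}(\Gamma(t))=\sum_\nu c_\nu t^\nu,\qquad \mathcal D_k=\sum_\nu c_\nu^2 .\tag{2}$$
Then $\mathcal D_k$ is an SPI whose formula depends only on $d$, $k$ and $h$. The coefficients for $k$ occur among those for $k+1$, so $0\le\mathcal D_k\le\mathcal D_{k+1}$.

Now let $\mathcal U$ be a connected open set at each point of which some Killing field is timelike, for instance the far region of a stationary black hole. The *exterior* is $\mathcal O=I^+(\mathcal U)\cap I^-(\mathcal U)$, and it may contain an ergoregion. We assume:

* **(H1)** The horizon $\partial\mathcal O$ lies in the closure of a union of Killing horizons, each with constant surface gravity, possibly zero.
* **(H2)** The map $\pi_1(\mathcal U)\to\pi_1(\mathcal O)$ is onto.
* **(H3)** At least one point of $\mathcal U$ is not special.

Condition (H1) is the zeroth law. Condition (H2) is topological censorship [17], and it is automatic if one can take $\mathcal U=\mathcal O$.

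Condition (H3) holds if the Weyl tensor is algebraically general at one point of $\mathcal U$. It also holds if, at one such point, no type II direction of the Weyl tensor is orthogonal to the gradient of the Kretschmann scalar. Indeed, a special direction is orthogonal to the gradient of every SPI, because that component of the gradient has weight one. Section IV gives a further criterion. Condition (H3) fails for the vacuum BTZ metric, where no local invariant can locate anything.

**Theorem 1.** *Assume (H1)–(H3). Then $\mathcal N\cap\overline{\mathcal O}=\partial\mathcal O$. For every compact $C\subset\overline{\mathcal O}$ there is $k_0$ such that, for all $k\ge k_0$ and $p\in C$,*
$$\mathcal G_k(p)=0\iff p\in\partial\mathcal O,\qquad\quad \mathcal D_k(p)=0\iff p\in\partial\mathcal O\cup\mathcal A .$$

Both invariants are preserved by isometries, so the same $k_0$ serves on all time translates of $C$.

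### C. The zeros of the averaged invariant

The function $E_k$ is the Kempf–Ness function [18] of the Lorentz group. The closedness of the orbit in the next lemma is Hervik's alignment theorem [19].

**Lemma 1.** *The invariant $\mathcal G_k$ is continuous, and its zero set is $\mathcal N_k$. If $p\notin\mathcal N_k$, the orbit of $T_k(p)$ is closed and its stabilizer in $G$ is compact.*

*Proof.* Fix an observer $u_0$. Write $u=u_0\cosh\chi+e\sinh\chi$, with $e\perp u_0$ a unit vector and $\chi\ge0$. Use the null vectors $\ell=(e+u_0)/\sqrt2$ and $\bar\ell=(e-u_0)/\sqrt2$. Then
$$E_k(u)=\sum_b e^{2b\chi}\,\|T_k^{(b)}\|^2,\qquad |b|\le k+4,\tag{3}$$
where $\|T_k^{(b)}\|^2$ is the sum of the squared components of weight $b$. The measure is $du=\sinh^{d-2}\!\chi\,d\chi\,de$.

Suppose $p\notin\mathcal N_k$. Compactness of the sphere gives $E_k(u)\ge\delta e^{2\chi}$ with $\delta>0$, uniformly near $p$. So the integral in (1) is finite, and it is continuous by dominated convergence. The same bound shows that the orbit map $G\to W_k$ is proper, which gives the last statement.

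Suppose $p\in\mathcal N_k$. By (3), $E_k$ is bounded along a geodesic ray of the hyperboloid. Also by (3), it changes by a factor at most $e^{2(k+4)}$ over unit distance. It is therefore bounded on a tube of infinite volume, and the integral diverges. Fatou's lemma gives continuity at $p$. ∎

### D. Curvature structure at special points

The next lemma is a pointwise counterpart of the link between type II curvature and Kundt geometry [20].

**Lemma 2.** *Let $\ell$ be special at $p$. Near $p$, the set $L=\exp_p(\ell^\perp)$ is a totally geodesic null hypersurface. Its normal direction is parallel along $L$ and is special at every point of $L$.*

We call $L$ the *leaf* of $(p,\ell)$.

*Proof.* Transport a null frame in parallel along $\gamma(s)=\exp_p(sw)$, where $w\in\ell^\perp$. The vector $w$ is a combination of $\ell$ and the $e_i$. Hence every derivative at $s=0$ of a positive-weight component is a combination of positive-weight components, and so vanishes. By analyticity, $\ell$ remains special along $\gamma$. In particular
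$$R(\ell,a,b,c)=0\qquad\text{for all }a,b,c\in\ell^\perp .\tag{4}$$
By (4), the Jacobi equation restricts to $\ell^\perp$. Thus a Jacobi field $J$ with $J(0)=0$ and $J'(0)\in\ell^\perp$ stays in $\ell^\perp$, and the tangent spaces of $L$ are the spaces $\ell^\perp$.

Finally, $\frac{D}{ds}\nabla_J\ell=R(\dot\gamma,J)\ell$ is proportional to $\ell$, again by (4). So $\nabla_J\ell\propto\ell$, and $L$ is totally geodesic. ∎

We will use the following consequence. Suppose that $\mathfrak h_p$ contains a boost, with Killing field $\eta$ and null eigenvector $\ell$. Then every $T_k(p)$ has weight zero, so $\ell$ is special. In normal coordinates $\eta$ is the linear boost. It is therefore tangent to the leaf, and each of its orbits in the leaf tends to a zero of $\eta$. Since $g(\eta,\eta)$ is constant along orbits, it vanishes on the leaf. Hence *the leaf is a bifurcate Killing horizon of $\eta$*.

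The next statement is known in various forms [13, 21]. We include a proof using Kruskal coordinates and the near-horizon scaling [22].

**Lemma 3.** *A Killing horizon with constant $\kappa$ lies in $\mathcal N$.*

*Proof.* Since $\mathcal N$ is closed, it suffices to consider a point where $\xi\ne0$. In Gaussian null coordinates centred there, $\xi=\partial_v$ and
$$g=2\,dv\,dr+2r\beta_A\,dx^Adv+(-2\kappa r+r^2F)\,dv^2+\gamma_{AB}\,dx^Adx^B,$$
where $\beta_A,F,\gamma_{AB}$ depend on $(r,x)$. Put $U=re^{-\kappa v}$ and $V=(e^{\kappa v}-1)/\kappa$, with $V=v$ if $\kappa=0$. Then
$$g=2\,dU\,dV+2U\beta_A\,dx^AdV+U^2F\,dV^2+\gamma_{AB}\,dx^Adx^B,\qquad r=U(1+\kappa V).\tag{5}$$
The substitution $(U,V)\to(\epsilon U,V/\epsilon)$ only replaces $r$ by $U(\epsilon+\kappa V)$. The resulting metrics converge smoothly near the origin as $\epsilon\to0$.

At the origin, this substitution multiplies a curvature component of weight $b$, relative to $\ell=\partial_V$, by $\epsilon^{-b}$. The components remain bounded, so those with $b>0$ vanish. ∎

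### E. The zeros of the polynomial invariant

**Lemma 4.**

* *(a) If the subalgebra of $\mathfrak g$ annihilating $T_k$ has dimension greater than $h$, then $\mathcal D_k=0$. In particular, $\mathcal D_k$ vanishes on $\mathcal A$.*
* *(b) If $p\notin\mathcal N\cup\mathcal A$, then $\mathcal D_k(p)>0$ for all large $k$.*
* *(c) If $p\in\mathcal N$ and $\mathcal D_k(p)\neq0$, then $\mathfrak h_{p'}$ contains a boost for every $p'$ near $p$. A neighbourhood of $p$ then lies in $\mathcal N$ and is covered by Killing horizons.*

*Proof.* (a) Every $\Gamma(t)$ kills that subalgebra, so its rank is less than $N-h$.

(b) Choose $j$ so large that $p\notin\mathcal N_j$ and the annihilator of $T=T_j(p)$ is $\mathfrak h_p$. By Lemma 1 and (S3), the orbit $G_{\mathbb C}T$ is closed and its stabilizer $S$ is reductive.

The algebra $\mathfrak h_p$ generates a compact group, so the trace form is definite on it. This gives an $S$-invariant splitting $\mathfrak g_{\mathbb C}=\mathfrak h_{\mathbb C}\oplus\mathfrak h_{\mathbb C}^\perp$. The $S$-equivariant map $A\mapsto A\cdot T$ is injective on $\mathfrak h_{\mathbb C}^\perp$. By reductivity it has an $S$-equivariant left inverse $\Phi_0:(W_j)_{\mathbb C}\to\mathfrak h_{\mathbb C}^\perp$.

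The rule $aT\mapsto a\Phi_0a^{-1}$, for $a\in G_{\mathbb C}$, is an equivariant regular map on the closed orbit. By (S3) it extends to a polynomial map $\Phi$ made of contractions. For large $k$, the map $A\mapsto\Phi(T)(A\cdot T)$ therefore equals $\Gamma(t)$ for some complex $t$. It is a projector of rank $N-h$, so $s_{N-h}(\Gamma(t))=1$. Some coefficient $c_\nu$ is thus non-zero.

(c) Let $T=T_k(p)$, and let $X$ generate the boost of a null frame in which $\ell$ is special. For a suitable sign of $X$, the tensors $e^{\chi X}T$ converge as $\chi\to\infty$ to the weight-zero part $T^{(0)}$, and $X\cdot T^{(0)}=0$.

By invariance, $\mathcal D_k(T^{(0)})=\mathcal D_k(T)\ne0$. By (a), $\dim\mathfrak h_p=h$, and the annihilator of $T^{(0)}$ has dimension at most $h$. Along a subsequence, the spaces $e^{\chi X}\mathfrak h_pe^{-\chi X}$ converge to an $h$-dimensional subspace of that annihilator. The limit is therefore the whole annihilator, and it contains $X$.

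The eigenvalues of $X$ include $\pm1$. Hence some element of $\mathfrak h_p$ has an eigenvalue with non-zero real part. Near $p$ we have $\mathcal D_k\neq0$, so $\mathfrak h_{p'}$ is the kernel of the constant-rank map $A\mapsto A\cdot T_k(p')$. It varies continuously and also contains such an element.

That element is the sum of a non-zero boost and a commuting rotation. On tensors these two parts are diagonalizable, with real and imaginary eigenvalues respectively. So the boost kills every tensor that the sum kills, and it lies in $\mathfrak h_{p'}$. ∎

## III. From the local condition to the global horizon

A null hypersurface can be crossed by an observer in only one direction, whereas every point of the exterior can be reached from the far region and left for it again. Related ideas are used to exclude Killing prehorizons in uniqueness theorems [23]. Here the leaves need not be generated by Killing fields, and we must first control how they accumulate.

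We begin with
$$\mathcal U\cap\mathcal N=\emptyset .\tag{6}$$
A timelike Killing field is transverse to any leaf, and its flow preserves $\mathcal N$. So $\mathcal U\cap\mathcal N$ is open. It is also closed in the connected set $\mathcal U$, and (H3) gives (6).

Let $\tilde{\mathcal O}$ be the universal cover of $\mathcal O$. By (H2), the preimage $\tilde{\mathcal U}$ of $\mathcal U$ is connected.

**Lemma 5.** *If $F$ is an analytic function on $\tilde{\mathcal O}$ and $F\not\equiv0$, then $F$ does not vanish identically on any leaf.*

*Proof.* Let $\pi:\mathbb S\to\tilde{\mathcal O}$ be the bundle of null directions. Let $Z\subset\mathbb S$ consist of the special pairs $(p,\ell)$ on whose leaf $F$ vanishes. The last condition says that $\nabla^jF(w,\dots,w)=0$ for all $j\geq0$ and all $w\in\ell^\perp$. By (S2), $Z$ is a closed analytic set. We must show that it is empty.

*Step 1: $Z$ is a submanifold of dimension $d-1$.* For $z=(p,\ell)$ and small $w\in\ell^\perp$, let $\Psi(z,w)\in\mathbb S$ be the parallel transport of $\ell$ to $\exp_pw$. By Lemma 2 and analyticity of $F$, $z\in Z$ implies $\Psi(z,w)\in Z$. Reversing the geodesic gives the converse.

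Fix $z_0\in Z$. Take an analytic submanifold $\Sigma$ through $z_0$, of codimension $d-1$ and transverse to the image of $\Psi(z_0,\cdot)$. By the inverse function theorem, $\Psi$ identifies a neighbourhood of $z_0$ with $\Sigma\times(\text{ball})$. It identifies $Z$ with $(Z\cap\Sigma)\times(\text{ball})$.

Suppose that $z_0$ is not isolated in $Z\cap\Sigma$. By (S2), $Z\cap\Sigma$ contains an embedded arc. The leaves through this arc form a $d$-dimensional submanifold $Y\subset Z$. The rank of $\pi|_Y$ is at least $d-1$, because of the leaves. It is less than $d$, because $F$ vanishes on $\pi(Y)$.

By the constant rank theorem, $\pi(Y)$ is locally a hypersurface, and the fibres of $\pi|_Y$ are curves. But the tangent space of this hypersurface at the image of $(p,\ell)$ is $\ell^\perp$. Thus $p$ determines $\ell$, and the fibres are points. This contradiction shows that $z_0$ is isolated, so $Z$ is locally a single lifted leaf.

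*Step 2: an intersection number.* The fibres of $\mathbb S$ are compact and $Z$ is closed. Hence $\pi|_Z$ is a proper immersion of a null hypersurface without boundary. The time orientation co-orients it. Its intersection number with a loop is a homotopy invariant, and so vanishes for every loop in $\tilde{\mathcal O}$.

Suppose $(p,\ell)\in Z$. By the definition of $\mathcal O$, a future timelike curve through $p$ starts and ends in $\tilde{\mathcal U}$. Close it by a path in $\tilde{\mathcal U}$. By (6), the closing path misses $\pi(Z)$. The timelike part meets $\pi(Z)$ at least once, and every crossing is transverse and positive. The intersection number is therefore positive, a contradiction. ∎

**Proof of Theorem 1.** The set $\mathcal U\setminus\mathcal A$ is non-empty. By (6) and Lemma 4(b), there is $k$ with $\mathcal D_k\not\equiv0$ on $\tilde{\mathcal O}$. Suppose that $\tilde{\mathcal O}$ contains a special point. There are two cases.

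* If $\mathcal D_k$ vanishes at all special points, it vanishes on a leaf. This contradicts Lemma 5.
* Otherwise, Lemma 4(c) gives a point whose isotropy contains a boost. By (S1), its Killing field $\eta$ extends to $\tilde{\mathcal O}$. The function $g(\eta,\eta)$ is not identically zero, but it vanishes on a leaf by Section II D. This also contradicts Lemma 5.

So $\mathcal N\cap\mathcal O=\emptyset$. By (H1) and Lemma 3, $\partial\mathcal O\subset\mathcal N$. This proves the first claim.

The $k$-special directions form a decreasing sequence of analytic subsets of the bundle of null directions. By (S2), the sequence stabilizes over $C$. Thus $\mathcal N_k\cap C=\mathcal N\cap C$ for large $k$, and Lemma 1 gives the claim for $\mathcal G_k$.

Every point of $\partial\mathcal O$ is special and is a limit of non-special points. By Lemma 4(c), every $\mathcal D_k$ vanishes there. Together with Lemma 4(a, b), this shows that the common zero set of the $\mathcal D_k$ in $\overline{\mathcal O}$ is $\partial\mathcal O\cup(\mathcal A\cap\mathcal O)$. Their zero sets decrease with $k$, and they stabilize on $C$ by (S2). ∎

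## IV. The existence question of Page and Shoom

The local cohomogeneity $n$ is the codimension of the generic orbit of the local Killing fields. Page and Shoom [10] asked whether a locally unique Killing horizon guarantees the existence of $n$ SPIs for which
$$\|dS^1\wedge\dots\wedge dS^n\|^2\tag{7}$$
is generically non-zero. They suggested that the answer is yes.

We read their uniqueness condition at each point. A horizon $\mathcal H$ is *locally unique* if every neighbourhood of every point of $\mathcal H$ contains a point lying on no Killing horizon.

**Theorem 2.** *Suppose that an analytic spacetime has a locally unique Killing horizon with constant $\kappa\ne0$. Then there are $n$ SPIs for which (7) is non-zero on an open dense set. The conclusion can fail if $\kappa$ is not constant, and it can fail if $\kappa=0$.*

### A. Non-zero constant surface gravity

**Lemma 6.** *Under the hypothesis of Theorem 2, there is a non-special point at which $\xi$ is timelike.*

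*Proof.* Formula (5) defines an analytic metric wherever $|U(1+\kappa V)|$ is small, with Killing field $\xi=(1+\kappa V)\partial_V-\kappa U\partial_U$. By the flow of $\xi$, each point with $1+\kappa V>0$ has a neighbourhood isometric to an open subset of $\mathcal M$. Points with $U=0$ correspond to points of $\mathcal H$. The Killing horizons $U=0$ and $V=-1/\kappa$ meet in a bifurcation surface $B$.

Every local Killing field is tangent to $B$. Otherwise it would be transverse, at a point of $B$, to one of these two horizons. Its flow would then cover a neighbourhood of that point with Killing horizons, contrary to local uniqueness.

Fix $p\in B$, and put $\ell=\partial_V$ and $\bar\ell=\partial_U$. The boost $\nabla\xi$ lies in $\mathfrak h_p$, so all $T_k(p)$ have weight zero. The algebra $\mathfrak h_p$ preserves $T_pB$, and hence the plane spanned by $\ell,\bar\ell$.

The only special directions at $p$ are $\ell$ and $\bar\ell$. Indeed, a third one $\ell'$ would make all $T_k(p)$ of weight zero in a frame $(\ell,\ell',e_i')$. The boost of that frame would lie in $\mathfrak h_p$, but it does not preserve the plane.

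Transport the frame in parallel to $p_\epsilon=\exp_p\big(\epsilon(\ell+\bar\ell)\big)$, and apply a null rotation $e^Y$ fixing $\bar\ell$. These rotations parametrize the null directions near $\ell$. Let $P(\epsilon,Y)$ be the weight-one components of $T_k$ in the resulting frame. Then $P(0,0)=0$, and the differential of $P$ at the origin is
$$(\epsilon,Y)\longmapsto \epsilon\,\nabla_{\bar\ell}T_k-Y\cdot T_k .\tag{8}$$
Here we used that both tensors in (8) have only weight-one components, while $\nabla_\ell T_k$ has none.

The kernels of (8) decrease with $k$. By (S1), an element of all of them gives a Killing field with value $\epsilon\bar\ell$ and derivative $Y$. Tangency to $B$ forces $\epsilon=0$, and preservation of the plane then forces $Y=0$. So (8) is injective for large $k$, and the zero of $P$ at the origin is isolated.

For small $\epsilon\neq0$, therefore, $p_\epsilon$ has no special direction near $\ell$. The same argument applies to $\bar\ell$. Since special directions form a closed set, $p_\epsilon$ has none at all. For small $\epsilon$ with $\kappa\epsilon>0$, we have $1+\kappa V>0$ and $g(\xi,\xi)=-2\kappa^2\epsilon^2+O(\epsilon^3)<0$ at $p_\epsilon$. ∎

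**Proof of the positive part of Theorem 2.** The step from invariants to Killing vectors follows an idea of Hervik and Coley [24]. By Lemma 6, we can choose $k$ and a small open set, disjoint from $\mathcal N_k\cup\mathcal A$, on which $\xi$ is timelike.

By increasing $k$ and shrinking the set, we may assume that the solutions of $\nabla_vT_k=A\cdot T_k$ there are exactly the data of Killing fields. This holds at one point by (S1), and the dimension of the solution space cannot increase nearby. Let $I=(I_1,\dots,I_m)$ generate the invariant polynomials on $W_k$. Shrink the set again so that $dI$ has constant rank.

A vector $v\in\ker dI$ is tangent to a curve on which $I$ is constant. In a parallel frame along this curve, the values of $T_k$ have closed orbits and equal invariants. By (S3) they lie in one complex orbit, and by connectedness in one real orbit. Hence $\nabla_vT_k=A\cdot T_k$ for some $A$, so $v$ is the value of a Killing field.

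Thus $dI$ has rank $n$. Some $n$ of the $I_j$ have independent gradients. These gradients are orthogonal to the timelike vector $\xi$, so (7) is positive. By analyticity it is non-zero on an open dense subset of $\mathcal M$. ∎

Lemma 6 also gives a geometric criterion for (H3): *it holds if some Killing horizon has constant $\kappa\neq0$ and Killing horizons cover no open set.* Indeed, Lemmas 6 and 4(b) give $\mathcal D_k\not\equiv0$ for some $k$. By Lemma 4(c), this invariant vanishes on $\mathcal N$, so $\mathcal N$ is nowhere dense.

### B. Counterexamples

Consider the following metrics on $\mathbb R^3$ and $\mathbb R^4$:
$$g_1=2\,du\,dv+dy^2+H_1\,du^2,\qquad H_1=-2v(1+y^2),$$
$$g_2=2\,du\,dv+dx^2+dy^2+H_2\,du^2,\qquad H_2=y^2(2uv+x^2).$$
Under $(u,v)\to(u_0+\epsilon u,\,v_0+v/\epsilon)$, both tend to the flat metric as $\epsilon\to0$. The value of an SPI at the centre is unchanged by this substitution. So all SPIs are constant, and (7) vanishes identically.

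We now find the Killing fields, which are globally defined by (S1). In both cases the Ricci tensor is
$$\tfrac12H_{vy}\,(dy\otimes du+du\otimes dy)$$
plus a multiple of $du^2$. Its square is $\omega\otimes\omega$, where $\omega=\frac12H_{vy}\,du$ equals $-2y\,du$ or $2uy\,du$.

The relation $d\omega=(dy/y)\wedge\omega$ determines $dy/y$ modulo $du$, and hence determines its squared norm $y^{-2}$. So every Killing field $\eta$ preserves $y$. It also preserves $du$ in the first case and $u\,du$ in the second.

For $g_1$, it follows that $\eta=c\,\partial_u+\beta\,\partial_v$ with $c$ constant. Killing's equation gives $\beta=\beta(u)$ and $\beta'=(1+y^2)\beta$, so $\beta=0$. The only Killing horizon is $v=0$. Its generator $\partial_u$ is timelike for $v>0$, and $\kappa=1+y^2$.

For $g_2$, the function $u\,\eta(u)$ is constant, and it vanishes at $u=0$. So $\eta=\alpha\,\partial_x+\beta\,\partial_v$, and Killing's equation reads
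$$du\,d\beta+dx\,d\alpha+y^2(u\beta+x\alpha)\,du^2=0 .$$
Both $\alpha$ and $\beta$ are independent of $y$, so $\beta_u=0$ and $u\beta+x\alpha=0$. Also $\alpha=\alpha(u)$. Hence $\eta$ is a multiple of $u\,\partial_x-x\,\partial_v$, whose squared norm is $u^2$. The only Killing horizon is $u=0$, and $\kappa=0$.

Both horizons are locally unique, and $n\ge2$ in both examples. This completes the proof of Theorem 2. ∎

## V. The limits of the method

**Proposition 1.**

* *(a) A continuous $G$-invariant function of $T_k$ that vanishes on all bifurcate Killing horizons, in all spacetimes, vanishes on $\mathcal N_k$. Thus $\mathcal G_k$ has the smallest possible zero set.*
* *(b) There is a black hole satisfying (H1)–(H3) on which every SPI that vanishes on the horizon also vanishes on an axis in the exterior.*
* *(c) For every $k$ there is a black hole satisfying (H1)–(H3) on which no invariant function of $T_k$ separates the horizon from the exterior.*

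*Proof.* (a) In normal coordinates, the Taylor polynomial of $g$ of degree $k+2$ is a Lorentz-equivariant polynomial function of $T_k$, and it determines $T_k$. If $p\in\mathcal N_k$, boosts drive $T_k(p)$ to its weight-zero part $T^{(0)}$. The Taylor polynomials then converge to a boost-invariant metric whose curvature data at the origin are $T^{(0)}$. That origin lies on a bifurcate Killing horizon. So the function vanishes at $T^{(0)}$, and by invariance and continuity it vanishes at $T_k(p)$.

(b) Take the product of the two-dimensional black hole [25] with its Euclidean version:
$$g=-\tanh^2\!x\,dt^2+dx^2+dy^2+\tanh^2\!y\,d\phi^2 .$$
It extends analytically across the horizon $x=0$ and the axis $y=0$. Conditions (H1) and (H2) hold with $\mathcal U=\mathcal O=\{x>0\}$.

The two factors have curvatures $2/\cosh^2x$ and $2/\cosh^2y$. Where these differ, $R_{ab}\ell^a\ell^b=0$ forces $\ell$ to be tangent to the first factor. The scalar curvature then has non-zero derivative along $\ell$, so (H3) holds.

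The complex substitution $x\leftrightarrow y$, $t\to i\phi$, $\phi\to it$ preserves $g$. Every SPI therefore satisfies $I(x,y)=I(y,x)$. If it vanishes at $x=0$, it vanishes at $y=0$.

(c) Choose $j$ with $2j\ge k+3$, and take
$$g=-f\,dv^2+2\,dv\,dr+r^2d\phi^2,\qquad f=r^2-1+\big[(1-1/r)(1-2/r)\big]^{2j}.$$
The exterior $r>1$ is static, and its horizon is $r=1$. At both $r=1$ and $r=2$, the metric agrees with the vacuum BTZ metric to order $k+2$. So $T_k$ takes its anti-de Sitter value at both radii. Condition (H3) follows from the first case in the proof of Proposition 2 below, since $f''-f'/r\not\equiv0$. ∎

Part (b) shows that the challenge in [10] of avoiding the axes cannot be met in general by SPIs, even with coefficients adapted to the metric. The invariant $\mathcal G_k$ avoids them because it is not polynomial.

## VI. Black holes in (2+1) dimensions

### A. Stationary and axisymmetric metrics

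In three dimensions the conclusion extends to the interior, and no topological assumption is needed.

**Theorem 3.** *Let an analytic (2+1)-dimensional spacetime have two commuting, everywhere independent Killing fields, some combination of which is somewhere timelike. Assume that some SPI is non-constant and that no non-zero combination is everywhere null. Then $h=0$. On each compact set and for all large $k$, both $\mathcal G_k$ and $\mathcal D_k$ vanish exactly on the null orbits, and these orbits are Killing horizons.*

The two exclusions are natural. If all SPIs are constant, they locate nothing. An everywhere null Killing field in three dimensions is hypersurface-orthogonal, so it generates a Killing horizon through every point.

*Proof.* Let $I$ be a non-constant SPI. Choose $p$ on a timelike orbit with $dI\ne0$ at $p$. Near $p$,
$$g=d\rho^2+\gamma_{ij}(\rho)\,dy^idy^j,\qquad I=I(\rho).$$

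Suppose that $p$ is special, with leaf $L$. The normal of $L$ is orthogonal to $\nabla I$, so $\partial_\rho$ is tangent to $L$. The leaf meets the flat orbit of $p$ in a null line, which is an integral curve of a constant combination $\xi$ of the $\partial_{y^i}$. So $L$ is spanned by $\xi$ and $\partial_\rho$. Since $L$ is null, $\xi$ is null for all nearby $\rho$, and hence everywhere. This is excluded, so $p\notin\mathcal N$.

The isotropy at $p$ fixes the spacelike vector $\nabla I$. A non-zero element would thus be a boost, which would make $p$ special. So $h=0$. All Killing fields are tangent to the level sets of $I$, so the local Killing algebra is two-dimensional and $\mathcal A=\emptyset$.

By Lemma 4, $\mathcal N$ is the common zero set of the $\mathcal D_k$, and it is nowhere dense. Both Killing fields are therefore tangent to every leaf, since a transverse one would sweep out an open subset of $\mathcal N$. Thus $\mathcal N$ consists of null orbits.

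Conversely, the inner products of the two fields are constant along each orbit. On a null orbit a fixed combination is therefore normal, and $\kappa$ is constant by symmetry. Lemma 3 puts the orbit in $\mathcal N$. Finally, (S2) gives a finite order on compact sets, as in Theorem 1. ∎

### B. The massive BTZ black hole

Consider
$$g=-f(r)\,dv^2+2\,dv\,dr+r^2dx^2 .$$
With $e=\partial_x/r$, the Ricci tensor is
$$R_{ab}=\lambda g_{ab}+\sigma e_ae_b,\qquad \lambda=-\tfrac12\Big(f''+\frac{f'}r\Big),\qquad \sigma=\tfrac12\Big(f''-\frac{f'}r\Big).$$

**Proposition 2.** *If all zeros of $\sigma$ are simple, then $\mathcal G_1$ vanishes exactly where $f=0$.*

*Proof.* Lemmas 1 and 3 give one inclusion. For the other, let $\ell$ be 1-special. It suffices to show that $g(e,\ell)=0$ and $\ell(r)=0$. These conditions force $\nabla r\propto\ell$, and hence $f=|\nabla r|^2=0$.

Suppose $\sigma\ne0$. The condition $R_{ab}\ell^a\ell^b=0$ gives $g(e,\ell)=0$. Since $\nabla_ee=-\nabla r/r$,
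$$e^ce^a\ell^b\,\nabla_cR_{ab}=-\sigma\,\ell(r)/r .$$
The left side is a combination of positive-weight components, so $\ell(r)=0$.

Suppose $\sigma=0$ and $\sigma'\ne0$. Then $\nabla_cR_{ab}=S_{ab}\nabla_cr$, where $S_{ab}=\lambda'g_{ab}+\sigma'e_ae_b$ and $S_{ab}S^{ab}>0$. The contractions
$$\nabla_cR_{ab}\nabla_dR^{ab}=S_{ab}S^{ab}\,\nabla_cr\nabla_dr,\qquad \nabla_cR_{ab}\nabla^cR_{de}=f\,S_{ab}S_{de}$$
have no components of positive weight. The first gives $\ell(r)=0$. The second gives $f=0$ or $g(e,\ell)=0$. ∎

For the solution studied in [7], written with $r=1/z$ and $l=1$,
$$f=-\Lambda r^2-m-2q^2\ln r+M^2r,\qquad \sigma=\frac{4q^2-M^2r}{2r^2}.$$
Proposition 2 applies whenever the charge $q$ and the graviton mass $M$ are not both zero. It includes the neutral case, where the Cartan invariant of [7] vanishes identically. It also includes the interior, where that invariant is not real.

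## VII. Conclusion

The absence of false positives, established in [7] for one family of three-dimensional metrics, holds for all analytic stationary black holes satisfying (H1)–(H3). Within the closed exterior, the horizon is exactly the set where the curvature and all its derivatives are of aligned type II. The invariant $\mathcal G_k$ detects this set, and the polynomial $\mathcal D_k$ adds only the axes. Extremal horizons, disconnected horizons and ergoregions are all allowed.

The proof relies on analyticity and stationarity, and it gives no numerical bound on $k_0$. Proposition 1(c) shows that any such bound must use further information about the metric, as Proposition 2 does. We make no claim about dynamical horizons or about the cost of evaluating these invariants.
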